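# One symmetric polynomial: a short proof of the rate–memory trade-off for multi-access coded caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reddy and Karamchandani bounded the optimal rate of cyclic multi-access coded caching with uncoded placement. For access degree $L\ge K/2$ they determined it within a factor of 2, and exactly for four families of parameters. We give a short, self-contained proof of all these results. The server broadcasts one explicit symmetric polynomial $P(x,y)$. Each user removes the interference by substituting its own label for $y$, and then solves a triangular system. The argument gives the exact trade-off for every $L\ge K/2$. With more variables, it also gives the recent stronger theorems of Wan, Wei, Cheng and Caire, without their random matrices and determinants.

## 1. The theorem and its history

### Model

Fix integers $N\ge K\ge L\ge1$. A server holds $N$ files of $F$ bits each. There are $K$ caches and $K$ users, both indexed by $\mathbb Z_K$. User $k$ reads caches $k,k+1,\dots,k+L-1$. Each cache stores at most $MF$ of the $NF$ library bits, at positions chosen in advance. This is *uncoded placement*.

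Each user $k$ then requests a file $d_k$, and the requests are known to everyone. The server broadcasts $RF$ bits. Every user must recover its file from the broadcast and its $L$ caches.

Let $R^*(M)$ be the infimum of the rates $R$ that suffice for all requests, where $F$ may be arbitrarily large. Upper bounds at two memory sizes extend linearly between them: split each file into two parts and run one scheme on each part. This is *memory sharing*. The model is due to Hachem, Karamchandani and Diggavi [2], and the case $L=1$ to Maddah-Ali and Niesen [3].

### Statement

Write $x^+=\max(x,0)$ and $m_t=(K-tL)^+$. For a sequence $f(0),f(1),\dots$, let $\bar f(M)$ be the piecewise linear function that takes the value $f(t)$ at $M=tN/K$. Define

$$
\sigma(t)=\frac{m_t^2}{K},\qquad \rho(0)=K,\qquad \rho(t)=\frac{m_t(m_t+1)}{2K}\quad(t\ge1).
$$

For $t\le K/L$ and $M=tN/K$, we have $\sigma(t)=K(1-LM/N)^2$. Since $\sigma$ is convex, $\bar\sigma$ is the lower convex envelope of its corner points. For $L\ge K/2$, the functions $\bar\sigma$ and $\bar\rho$ are those called $R_{ub}$ and $R_{lb}$ in [1]. The following statement collects Theorems 1, 3, 5 and Corollaries 2, 4 of that paper.

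**Theorem A (Reddy–Karamchandani [1]).**

- (a) For every $L$, $R^*\le\bar\sigma$.
- (b) If $L\ge K/2$, then $R^*\ge\bar\rho$.
- (c) If $L\ge K/2$, then $\bar\sigma\le 2R^*$.
- (d) If $L\ge K/2$, then $R^*=\bar\rho$ in each of these cases: $L=K-1$; $L=K-2$; $L=K-3$ with $K$ even; $L=K-K/s+1$ for a positive integer $s$.

### Previous proofs and improvements

The proof in [1] reduces the problem to index coding and imports the local chromatic number bound and the acyclic subgraph bound. Part (a) requires counting separated subsets of a cycle. Part (b) eliminates variables from a system of linear inequalities. Part (d) needs a separate colouring for each family.

Reddy and Karamchandani later reduced the factor 2 to $5/4$ with a better scheme [4]. Cheng et al. [5] achieved rate $m_t/(t+1)$. Using only $K$ pieces per file, [6] and [7] achieved $\rho(t)$ when $m_t=1$ or $m_t+1$ divides $K$.

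The strongest results I know are those of Wan, Wei, Cheng and Caire [8]. They achieve the rate
$$
r(t)=\frac{m_t(m_t+t)}{K(t+1)}
$$
for all parameters and show that it is optimal for the placement of [1]. They also prove $R^*\ge\bar\Phi$, where
$$
\Phi(t)=\sum_{i=0}^{K-1}\Bigl(1-\frac{t(L+i)}{K}\Bigr)^{+},
$$
and deduce optimality within a factor of 2 for every $L$. Their theorems imply Theorem A, with (d) for all $L\ge K/2$.

As summarised in the introduction of [8], their scheme draws a random matrix and uses its minors as encoding coefficients. They then show that each user's interference lies in a small subspace, while the desired symbols keep full rank and remain separable from it.

### What is new

The rates proved here are known. The contribution is the explicit broadcast (1), its extension (3), and the resulting proof.

- One formula replaces the index coding reduction and all the colourings of [1].
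- In contrast to [8], there is no random choice and no determinant. Interference disappears because a linear factor vanishes, and decoding is back-substitution.
- The code works over every field with at least $K$ elements, with any choice of distinct labels.

Sections 2–4 are the whole proof of Theorem A, with (d) for all $L\ge K/2$. They use no result from the literature. Section 5 is not needed for Theorem A. It shows that the same argument proves the stronger results of [8].

**Borrowed ideas.** The placement in Section 2 is the consecutive cyclic placement used in [6, 7]. Section 3 is a compressed form of a known argument, and I claim no new idea there. It combines sequential decoding [9, 10], bit-by-bit averaging [10], rotations of the users [1], and the function $\Phi$ of [8]. The device of a symmetric bilinear form, of which each party uses one slice, is familiar from Blom's key distribution scheme [11] and from product-matrix codes [12].

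## 2. The scheme

**Lemma 1.** For every $L$, $R^*\le\bar\rho$.

*Proof.* By memory sharing, it suffices to achieve $\rho(t)$ at $M=tN/K$ for each integer $t\ge0$. For $t=0$, send the $K$ requested files. Now let $t\ge1$ and $m=m_t$, so that $m<K$.

**Placement.** Cut each file $n$ into $K$ equal pieces $W_{n,j}$, $j\in\mathbb Z_K$. Store piece $j$ of every file in caches $j,\ j-L,\ \dots,\ j-(t-1)L$. Each cache holds at most $t$ pieces of each file, as required.

Cache $c$ is read by users $c-L+1,\dots,c$. So piece $j$ is seen by users $j-tL+1,\dots,j$, and the set of users who miss it is
$$
U_j=\{j+1,\dots,j+m\}.
$$
If $m=0$, nothing needs to be sent. Assume $m\ge1$.

**Broadcast.** Regard the pieces as elements of the field with $2^{F/K}$ elements, where $F$ is a multiple of $K$ and $2^{F/K}\ge K$. Choose distinct labels $\alpha_u$, $u\in\mathbb Z_K$, in this field. For $k\in U_j$ put
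$$
g_{j,k}(x)=\prod_{u\in U_j\setminus\{k\}}(x-\alpha_u).
$$
Thus $g_{j,k}(\alpha_u)=0$ if and only if $u\in U_j\setminus\{k\}$. The server broadcasts
$$
P(x,y)=\sum_{j\in\mathbb Z_K}\ \sum_{k\in U_j}W_{d_k,j}\;g_{j,k}(x)\,g_{j,k}(y).\tag{1}
$$
This polynomial is symmetric and has degree at most $m-1$ in each variable. It is therefore specified by $m(m+1)/2$ coefficients of $F/K$ bits each. The rate is $\rho(t)$.

**Decoding.** User $k$ knows every term of (1) with $k\notin U_j$ and subtracts these terms. It then sets $y=\alpha_k$. This kills every remaining term meant for a user $k'\ne k$, because in such a term $k\in U_j\setminus\{k'\}$. The pieces that user $k$ misses are $k-1,\dots,k-m$, so it is left with
$$
\sum_{s=1}^{m}W_{d_k,k-s}\;g_{k-s,k}(\alpha_k)\;g_{k-s,k}(x).
$$
For $i=1,\dots,m$ in turn, evaluate this at $x=\alpha_{k-i}$.

- The terms with $s<i$ are already known.
- The terms with $s>i$ vanish, because $k-i\in U_{k-s}\setminus\{k\}$.
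- The term with $s=i$ has a nonzero coefficient, because neither $k$ nor $k-i$ lies in $U_{k-i}\setminus\{k\}$.

So step $i$ reveals $W_{d_k,k-i}$, and user $k$ recovers its file. ∎

**Example.** Take $K=5$, $L=3$, $t=1$, and for illustration work over $\mathbb F_5$ with $\alpha_u=u$. The server sends three coefficients. After subtracting what it knows, user $0$ has
$$
W_{d_0,4}(x-1)(y-1)+W_{d_0,3}(x+1)(y+1)+(W_{d_1,4}+W_{d_4,3})\,xy .
$$
Setting $y=0$ leaves $W_{d_0,4}(1-x)+W_{d_0,3}(1+x)$, which determines both missing pieces.

## 3. The lower bound

**Lemma 2.** For every $L$, $R^*\ge\bar\Phi$.

*Proof.* Take any scheme with memory $M$ and rate $R$, and index the files by $\mathbb Z_N$. Fix $k\in\mathbb Z_K$ and $n\in\mathbb Z_N$. For $0\le i<K$, let user $k+i$ request file $n+i$. These files are distinct because $N\ge K$. Let $B_i$ be the set of bits of file $n+i$ stored in none of the caches $k,\dots,k+i+L-1$.

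Set all library bits outside $B_0\cup\dots\cup B_{K-1}$ to zero. The broadcast then determines the values of the bits in $B_0,B_1,\dots$ in turn. Indeed, the caches of user $k+i$ contain no bit of any $B_j$ with $j\ge i$. So once $B_0,\dots,B_{i-1}$ are known, we can run that user's decoder and obtain $B_i$. Since there are at most $2^{RF}$ broadcasts,
$$
RF\ \ge\ \sum_{i=0}^{K-1}|B_i|.\tag{2}
$$

Now choose $k$ and $n$ independently and uniformly. Suppose that bit $b$ is stored in $c_b$ caches. Each of them lies among $k,\dots,k+i+L-1$ with probability at most $(L+i)/K$. By the union bound,
$$
\Pr[b\in B_i]\ \ge\ \frac1N\Bigl(1-\frac{c_b(L+i)}K\Bigr)^+ .
$$
Taking expectations in (2) gives
$$
R\ \ge\ \frac1{NF}\sum_b\Phi(c_b)\ =\ \frac1{NF}\sum_b\bar\Phi\Bigl(\frac{c_bN}{K}\Bigr).
$$
Each summand in the definition of $\Phi$ is convex and nonincreasing, so $\bar\Phi$ is too. Since $\sum_b c_b\le KMF$, the average of $c_bN/K$ over the $NF$ bits is at most $M$. Jensen's inequality gives $R\ge\bar\Phi(M)$. ∎

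## 4. Proof of Theorem A

Every integer $m\ge0$ satisfies $m(m+1)/2\le m^2\le m(m+1)$. Also $\rho(0)=\sigma(0)$. Hence
$$
\bar\rho\le\bar\sigma\le2\bar\rho .
$$
Lemma 1 now gives (a).

Let $L\ge K/2$. Then
$$
\Phi(0)=K,\qquad \Phi(1)=\frac{1+2+\dots+(K-L)}{K},\qquad \Phi(t)=0\quad(t\ge2).
$$
These are the values of $\rho$. By Lemmas 1 and 2,
$$
R^*=\bar\rho\qquad\text{for every }L\ge K/2 .
$$
This contains (b) and (d). Together with $\bar\sigma\le2\bar\rho$, it gives (c). ∎

## 5. The same proof in $t+1$ variables

**Theorem B (Wan–Wei–Cheng–Caire [8]).** For every $L$,
$$
\tfrac12\,\bar r\ \le\ \bar\Phi\ \le\ R^*\ \le\ \bar r .
$$

*Proof.* The middle inequality is Lemma 2. For the last one, we achieve $r(t)$ at $M=tN/K$. If $t=0$ or $m_t=0$, then $r(t)=\rho(t)$ and Lemma 1 applies. So let $t\ge1$ and $m=m_t\ge1$.

**Placement.** We use the placement of [1]. The *block* of a cache $c$ is the set $\{c-L+1,\dots,c\}$ of users who read it. Let $\mathcal T$ be the family of sets of $t$ caches with pairwise disjoint blocks. Cut each file $n$ into equal pieces $W_{n,T}$, $T\in\mathcal T$, and store $W_{n,T}$ in the caches of $T$. Let $U_T$ be the set of $m$ users who miss this piece.

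By rotational symmetry, each cache holds a fraction $t/K$ of the pieces, and each user misses a fraction $m/K$. The sets $T$ missed by a given user correspond to arrangements of $t$ blocks and $m-1$ single users in a row. Hence
$$
\frac mK\,|\mathcal T|=\binom{m+t-1}{t}.
$$

**Broadcast.** As before, regard pieces as field elements, choose distinct labels $\alpha_u$, and put $g_{T,k}(x)=\prod_{u\in U_T\setminus\{k\}}(x-\alpha_u)$. The server broadcasts
$$
P(z_0,\dots,z_t)=\sum_{T\in\mathcal T}\ \sum_{k\in U_T}W_{d_k,T}\ \prod_{i=0}^t g_{T,k}(z_i).\tag{3}
$$
By symmetry, $P$ is specified by one coefficient for each multiset of $t+1$ exponents from $\{0,\dots,m-1\}$. There are $\binom{m+t}{t+1}$ such multisets, so the rate is
$$
\frac{1}{|\mathcal T|}\binom{m+t}{t+1}=\frac mK\cdot\frac{m+t}{t+1}=r(t).
$$

**Decoding.** The labels are arbitrary, so by rotation it suffices to treat user $0$. Write the other indices as the integers $1,\dots,K-1$. For each $T$ missed by user $0$, the blocks of $T$ are ordinary intervals in this range, and the elements of $T$ are their right endpoints.

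User $0$ subtracts the terms it knows and sets $z_0=\alpha_0$. As in Lemma 1, this leaves
$$
\sum_{T:\ 0\in U_T}W_{d_0,T}\;g_{T,0}(\alpha_0)\prod_{i=1}^t g_{T,0}(z_i).
$$
For each $S\in\mathcal T$ that it misses, it evaluates this at $(z_1,\dots,z_t)=(\alpha_s)_{s\in S}$. The coefficient of $W_{d_0,T}$ is nonzero exactly when every element of $S$ lies in a block of $T$. This holds for $T=S$.

Suppose it holds for some $T$. Distinct elements of $S$ differ by at least $L$, so no block contains two of them. Each of the $t$ blocks of $T$ therefore contains exactly one element of $S$, and that element is at most the block's right endpoint. Thus
$$
\sum_{c\in T}c\ \ge\ \sum_{s\in S}s,
$$
with equality only if $T=S$. The system is triangular, and user $0$ recovers its pieces in decreasing order of this sum. Hence $R^*\le\bar r$.

**The factor 2.** We have $\Phi(0)=r(0)$. For $t\ge1$, put $m=m_t$ and $f(x)=(m-tx)^+$. This function is convex and vanishes for $x\ge K$. The trapezoid rule overestimates the integral of a convex function, so
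$$
K\Phi(t)=\sum_{i\ge0}f(i)\ \ge\ \frac{f(0)}2+\int_0^\infty f(x)\,dx=\frac{m(m+t)}{2t}\ \ge\ \frac{K\,r(t)}2 .
$$
Interpolating gives $\bar\Phi\ge\bar r/2$. ∎

**Optimality for this placement.** The fixed-placement converse of [8] also follows from (2). For the placement above, $B_i$ consists of the pieces of file $n+i$ missed by all of the users $k,\dots,k+i$. For $i<m$, the same row count shows that there are $\binom{m-1-i+t}{t}$ such pieces. These numbers sum to $\binom{m+t}{t+1}$, which is exactly the length of the broadcast (3).

**Relation to determinants.** The product $\prod_i g_{T,k}(z_i)$ is a factor of the Vandermonde determinant on the nodes $z_0,\dots,z_t$ and $\alpha_u$, $u\in U_T\setminus\{k\}$. So (3) may be equivalent to a Vandermonde specialisation of the code in [8]; I have not checked this. The simplification comes from working with the product directly, since both the cancellation of interference and the decodability can be read off from its zeros.

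## References

1. K. S. Reddy and N. Karamchandani, "Rate-memory trade-off for multi-access coded caching with uncoded placement," *IEEE Trans. Commun.*, 2020. arXiv:1909.01756.
2. J. Hachem, N. Karamchandani and S. Diggavi, "Coded caching for multi-level popularity and access," *IEEE Trans. Inf. Theory*, 2017.
3. M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.
4. K. S. Reddy and N. Karamchandani, "Structured index coding problem and multi-access coded caching," arXiv:2012.04705.
5. M. Cheng, K. Wan, D. Liang, M. Zhang and G. Caire, "A novel transformation approach of shared-link coded caching schemes for multiaccess networks," arXiv:2012.04483.
6. J. Wang et al., "Multi-access coded caching with optimal rate and linear subpacketization under PDA and consecutive cyclic placement," arXiv:2209.02987.
7. S. R. Kota and N. Karamchandani, "Multi-access coded caching with linear subpacketization," arXiv:2305.05514.
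8. K. Wan, H. Wei, M. Cheng and G. Caire, "The exact optimal delivery scheme for the cyclically $L$-separated placement in multi-access coded caching," arXiv:2611.21006, November 2026.
9. K. Wan, D. Tuninetti and P. Piantanida, "On the optimality of uncoded cache placement," *IEEE Information Theory Workshop*, 2016.
10. Q. Yu, M. A. Maddah-Ali and A. S. Avestimehr, "The exact rate-memory tradeoff for caching with uncoded prefetching," *IEEE Trans. Inf. Theory*, 2018.
11. R. Blom, "An optimal class of symmetric key generation systems," *EUROCRYPT*, 1984.
12. K. V. Rashmi, N. B. Shah and P. V. Kumar, "Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction," *IEEE Trans. Inf. Theory*, 2011.
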